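\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathcal U}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\begin{center}
{\LARGE\bf Self-Dual Yang-Mills: the Orbit of the Vacuum\\[2mm]
and the Moduli Space of Instantons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}. The twistor symmetry group of the self-dual
Yang-Mills (SDYM) equations is studied far from the vacuum, for any
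compact connected semisimple gauge group. Every smooth real solution on
$\R^4$ is shown to lie in the orbit of the vacuum. The smooth solutions
in the orbit of the polynomial subgroup are shown to be exactly the
instantons. This gives global double coset descriptions of the moduli
space of all solutions and of the moduli space of instantons. The
instanton number is half the degree of a polynomial tau-function. On
every other domain there are solutions, arbitrarily close to the vacuum,
that have no patching matrix. For balls, the exact loss of radius needed
to obtain one is found.
\end{quote}

\tableofcontents

\section{Introduction}

The symmetry groups of two-dimensional integrable equations generate
large solution spaces from the vacuum, and their algebraic subgroups
single out distinguished solutions. Rational loops give the multisolitons
of the KdV equation~\cite{SW}. Harmonic maps of finite energy from the
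plane into $U(n)$ are described by loops that are polynomial in the
spectral parameter~\cite{U89}. One may ask whether the same holds in
four dimensions, for the self-dual Yang-Mills (SDYM) equations and their
solutions of finite action, the instantons.

\smallskip

Nonlocal infinitesimal symmetries of the SDYM equations were found
in~\cite{CGW,UN}. Takasaki~\cite{Tak} obtained a transitive action on
local complex solutions. Crane~\cite{Crane} wrote the action on real
solutions as $\cf\mapsto h\cf h^*$, where $\cf$ is a patching matrix on
twistor space, and observed that it can create singularities.
Popov~\cite{Pop} (see also~\cite{Iva}) placed these transformations in a
cohomological setting. His main result describes the moduli space of
solutions in a sufficiently small neighbourhood of a given solution as a
double coset space of a local group. The polynomial part of the symmetry
algebra has since reappeared in celestial holography~\cite{Str}.

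\smallskip

Less is known about the orbits in the large. The real patching matrices
are identified with a homogeneous space in~\cite[(6.22)]{Pop}, but
transitivity of the real action is not proved there. For $SU(2)$,
Grant~\cite{G2} placed the reducible solutions in the orbit of the
vacuum, and remarked that there was no reason to expect the real action
to be transitive. He also showed that the symmetry algebra spans the
tangent spaces of the instanton moduli spaces, while the subgroup that he
found to preserve the one-instanton moduli space acts only by
scalings~\cite{G1}. A different global description, by boundary data on
a pseudoconvex domain, is due to Donaldson~\cite{Don}.

\smallskip

The purpose of this paper is to determine the smooth solutions in the
orbit of the vacuum, with no smallness assumption. The orbit of the
holomorphic group contains {\it all} smooth real solutions on $\R^4$
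(Theorem~1, \S\,3). This part is elementary. The main result concerns
the polynomial subgroup: {\it a smooth solution on $\R^4$ is the image of
the vacuum under a polynomial symmetry if and only if it has finite
action} (Theorem~2, \S\S\,4,\,5). This gives a double coset description
of instantons that is uniform in the gauge group. It includes the
exceptional groups, to which the ADHM construction~\cite{ADHM} does not
apply directly. Finally, $\R^4$ is the only domain on which patching
matrices describe all solutions, even near the vacuum. The local
statement of~\cite{Pop} therefore requires shrinking the domain, and for
balls we find the optimal factor (Theorem~3, \S\,6).

\smallskip

Two tools come from elsewhere. To pass from instantons to polynomial
symmetries we use theorems on torsors over affine spaces~\cite{RR,St,Ces},
recalled in the Appendix. They apply because the compact gauge group
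becomes isotropic over the twistor conic. For the converse we prove
$\tr F_{\mu\nu}F_{\mu\nu}=\Delta^2\log\tau$ for a Toeplitz determinant
$\tau$. This identity is Osborn's formula~\cite{Osb} when the solution is
given by ADHM data. McLoughlin~\cite{McL} recently obtained it for a
class of solitons in split signature and suggested that a more general
relation might hold. We need it for solutions that are not known in
advance to have finite action. Determinants of this kind and their
variations go back to Widom~\cite{Wid} and Segal and Wilson~\cite{SW};
for their place in twistor theory see~\cite{MSW}.

\section{Self-duality and patching matrices}

\subsection{Definitions and notation}

Let $G\subset SU(n)$ be a nontrivial compact connected semisimple group,
with Lie algebra $\fg$ and complexification $G^\C\subset SL(n,\C)$.
Adding a trivial summand if necessary, we assume $n\ge3$. A {\it
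solution} on an open set $U\subset\R^4$ is a smooth $\fg$-valued 1-form
$A$ with self-dual curvature $F$. An {\it instanton} is a solution on
$\R^4$ for which
\[
k(A)=-\frac1{16\pi^2}\int_{\R^4}\tr F_{\mu\nu}F_{\mu\nu}\,d^4x \tag{2.1}
\]
is finite. Note that $-\tr F_{\mu\nu}F_{\mu\nu}\ge0$. For $G=SU(n)$ the
number $k$ is the usual topological charge. We write $B_r$ for the ball
$|x|<r$, with $B_\infty=\R^4$.

We use the coordinates
\[
u^1=x^1+ix^2,\quad u^2=x^3-ix^4,\quad v^1=-\bar u^2,\quad v^2=\bar u^1 .
\]
Indices $a,b,c,d$ take the values $1,2$, and $\epsilon^{ab}$ is
antisymmetric with $\epsilon^{12}=1$. Then $|x|^2=u^1v^2-u^2v^1$, and the
Laplacian is $\Delta=4\Box$ with $\Box=\epsilon^{ab}\p_{u^a}\p_{v^b}$.
Put $f_{ab}=F_{v^au^b}$. The SDYM equations read
\[
F_{u^1u^2}=F_{v^1v^2}=0,\qquad f_{ab}=f_{ba}, \tag{2.2}
\]
and on solutions
\[
\tr F_{\mu\nu}F_{\mu\nu}=8\,\epsilon^{ab}\epsilon^{cd}\tr f_{ac}f_{bd}.
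\tag{2.3}
\]
Equations (2.2) say that the two operators $L_a=D_{v^a}-\lambda D_{u^a}$,
where $D=d+A$, commute for all $\lambda\in\C$.

\subsection{Twistor space and its real structure}

The twistor space of $U$ is $U\times\CP^1$. Its holomorphic coordinates
are $\lambda$ and $z^a=u^a+\lambda v^a$, and
\[
|z|^2=|x|^2(1+|\lambda|^2). \tag{2.4}
\]
A function on twistor space is holomorphic when it is holomorphic in
$\lambda$ at fixed $x$ and is annihilated by
$\ell_a=\p_{v^a}-\lambda\p_{u^a}$. Observe that
\[
\Box=\epsilon^{cd}\p_{u^c}\ell_d . \tag{2.5}
\]

Fix $1<\alpha\le\infty$. As in~\cite{Pop}, cover $\CP^1$ by
$\Omega_1=\{|\lambda|<\alpha\}$ and $\Omega_2=\{|\lambda|>1/\alpha\}$,
with $\infty\in\Omega_2$. Put $\U_i=U\times\Omega_i$ and
$\U_{12}=\U_1\cap\U_2$. The involution
$\sigma(x,\lambda)=(x,-1/\bar\lambda)$ exchanges $\U_1$ and $\U_2$. For a
matrix function $h$ let $h^*=(h\circ\sigma)^\dagger$. This operation
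preserves holomorphy, and
\[
(z^1)^*=z^2/\lambda,\qquad (z^2)^*=-z^1/\lambda,\qquad
\lambda^*=-1/\lambda . \tag{2.6}
\]

\subsection{Frames and Riemann-Hilbert problems}

A {\it frame} of a solution $A$ is a smooth map $\psi:\U_1\to G^\C$,
holomorphic in $\lambda$, with $L_a\psi=0$. It is the same thing as a
holomorphic trivialization of the Ward bundle of $A$ over $\U_1$. Since
$A_\mu^\dagger=-A_\mu$, the map $(\psi^*)^{-1}$ solves the same system on
$\U_2$. Hence the {\it patching matrix}
\[
\cf=\psi^{-1}(\psi^*)^{-1} \tag{2.7}
\]
is holomorphic on $\U_{12}$ and satisfies $\cf^*=\cf$.

Conversely, let $\cf=\cf^*:\U_{12}\to G^\C$ be holomorphic. We call $\cf$
{\it regular at} $x$ if the loop $\cf(x,\cdot)$ has the form (2.7) with a
holomorphic $\psi:\Omega_1\to G^\C$. We call $x$ a {\it jumping point} if
this loop has no factorization $\psi_1^{-1}\psi_2$ with $\psi_i$
holomorphic and invertible on $\Omega_i$. By Grothendieck's
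classification of bundles on $\CP^1$, it makes no difference whether the
$\psi_i$ are sought in $G^\C$ or in $GL(n,\C)$.

The jumping points form a closed set. Away from it we normalize
$\psi_1(x,0)=1$, and the factors then depend smoothly on
$x$~\cite{PS}. Reality and Liouville's theorem give
$\psi_2=J(\psi_1^*)^{-1}$ with $J(x)=J(x)^\dagger\in G^\C$. The matrix
$\cf$ is regular at $x$ exactly when $J(x)$ is positive definite, and
then $\psi=J^{-1/2}\psi_1$ satisfies (2.7).

We use Ward's correspondence~\cite{Ward,AHS} in the following form. If
$\cf$ is regular at every point of $U$, this $\psi$ is a frame of a
solution on $U$. Two such matrices define gauge equivalent solutions if
and only if
\[
\tilde\cf=g\,\cf g^*\quad\text{for a holomorphic map } g:\U_1\to G^\C .
\tag{2.8}
\]

\subsection{Symmetry groups}

For $U=\R^4$ and $\alpha=\infty$ we have $\U_1=\C^3$ and
$\U_{12}=\C^2\times\C^*$. Let $\fG$ and $\fG_+$ be the groups of
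holomorphic maps from $\U_{12}$ and from $\U_1$, respectively, into
$G^\C$. The group $\fG$ acts by $\cf\mapsto h\cf h^*$. The stabilizer of
the vacuum $\cf=1$ is $\fK=\{h:hh^*=1\}$. These are the groups
$C^1_\tau$, $C^0_\tau$ and $C^1_{\tau\triangle}$ of~\cite[\S\,6.6]{Pop}.
Put
\[
\fG^\reg=\{h\in\fG:\ hh^*\text{ is regular at every }x\in\R^4\}.
\]
This set is invariant under $\fG_+$ on the left and $\fK$ on the right.

We call a matrix {\it polynomial} if its entries lie in the ring
\[
\cS=\C[z^1,z^2,\lambda,\lambda^{-1}].
\]
The polynomial elements of the four sets above are denoted by
$\fG^{\pol}$, $\fG_+^{\pol}$, $\fK^{\pol}$ and $\fG^{\pol,\reg}$.

\section{The orbit of the holomorphic group}

\subsection{Square roots of patching matrices}

Let $U=B_r$ with $0<r\le\infty$, and let $\alpha$ be arbitrary. Suppose
that $\cf=\cf^*$ is holomorphic on $\U_{12}$ and regular at $x=0$. We
show that $\cf=hh^*$ for a holomorphic $h:\U_{12}\to G^\C$, by a
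path-lifting argument of the usual Moser type.

For $0\le t\le1$ put $\cf_t(x,\lambda)=\cf(tx,\lambda)$. These matrices
are holomorphic and satisfy $\cf_t^*=\cf_t$. By regularity at the origin,
$\cf_0=h_0h_0^*$ with $h_0=\psi^{-1}$ depending only on $\lambda$. Solve
\[
\dot h_t=\xi_th_t,\qquad \xi_t=\tfrac12\dot\cf_t\cf_t^{-1}\in\fg^\C ,
\tag{3.1}
\]
with initial value $h_0$. The equation is linear, so $h_t$ exists on all
of $[0,1]$, is holomorphic on $\U_{12}$, and takes values in $G^\C$.
Since $\cf_t\xi_t^*=\frac12\dot\cf_t$, both $\cf_t$ and $h_th_t^*$ solve
$\dot X=\xi_tX+X\xi_t^*$. They agree at $t=0$, so $\cf=h_1h_1^*$.

\subsection{Moduli space of solutions on $\R^4$}

Let $U=\R^4$ and $\alpha=\infty$. By Grauert's theorem~\cite{Gra}, a
holomorphic principal bundle over a contractible Stein manifold is
trivial. So every solution has a frame over $\U_1=\C^3$, and by \S\,3.1
its patching matrix is $hh^*$ with $h\in\fG^\reg$. The matrix $hh^*$
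determines the coset $h\fK$, and the equivalence (2.8) is left
multiplication of $h$ by $\fG_+$. We have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\it Every smooth solution on $\R^4$ has a patching
matrix $hh^*$ with $h\in\fG$. In particular, any two solutions are
related by an element of $\fG$. The map $h\mapsto hh^*$ induces a
bijection}
\[
\fG_+\backslash\fG^\reg/\fK\ \simeq\ \cm(\R^4) \tag{3.2}
\]
{\it onto the set of all gauge equivalence classes of solutions.}

\section{Finite action $\Rightarrow$ polynomial symmetry}

In this section and the next, $U=\R^4$ and $\alpha=\infty$. The solution
of (3.1) is in general transcendental even for polynomial $\cf$, so a
different argument is needed.

\subsection{Polynomial patching matrices of instantons}

An instanton extends to a self-dual connection on a $G$-bundle over
$S^4$~\cite{U82}. Its Ward bundle therefore extends to a holomorphic
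$G^\C$-bundle $\mathcal E$ over $\CP^3$, with an antiholomorphic lift of
$\sigma$~\cite{AHS}. The sets $\U_1$ and $\U_2$ are two of the standard
affine charts of $\CP^3$.

As in~\cite{AW}, these data are algebraic by Serre's comparison
theorem~\cite{GAGA}. Indeed, the associated vector bundle $E$ is
algebraic. Its reduction to the reductive group $G^\C$ is given by a
holomorphic, hence algebraic, tensor. The lift of $\sigma$ is a
holomorphic, hence algebraic, isomorphism of $E$ with the conjugate dual
of $\sigma^*E$.

By statement (A.3) of the Appendix, applied over $\C$, the bundle
$\mathcal E$ has an algebraic section over $\U_1=\C^3$. This section is a
frame $\psi$. Its image $(\psi^*)^{-1}$ under the lift of $\sigma$ is an
algebraic section over $\U_2$. The transition function (2.7) between the
two sections is therefore polynomial.

\subsection{Real form of the overlap}

By (2.6), the functions
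\[
p=\frac{\lambda-\lambda^{-1}}2,\quad q=\frac{\lambda+\lambda^{-1}}{2i},
\quad w_1=z^1+\frac{z^2}\lambda,\quad
w_2=i\Bigl(z^1-\frac{z^2}\lambda\Bigr)
\]
are invariant under $*$. They generate $\cS$, and $p^2+q^2=-1$. Thus
\[
\cS=\cR[w_1,w_2]\otimes_\R\C,\qquad \cR=\R[p,q]/(p^2+q^2+1), \tag{4.1}
\]
and $*$ is complex conjugation in the second factor. The ring $\cR$ is a
regular domain. It is the coordinate ring of a conic without real points.

Regard $G$ as a real algebraic group $\bf G$. Then ${\bf G}(\C)=G^\C$,
with complex conjugation $g\mapsto(g^\dagger)^{-1}$. The nontrivial
element of ${\rm Gal}(\C/\R)$ acts on ${\bf G}(\cS)=\fG^{\pol}$ by
$h\mapsto(h^*)^{-1}$. Hence $\cf^*=\cf$ is the Galois cocycle condition,
and the coboundaries are the matrices $hh^*$. By Galois descent, a
polynomial $\cf=\cf^*$ defines a $\bf G$-torsor $\mathcal T$ over the
affine plane $\mathbb A^2_\cR$, and
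\[
\mathcal T\text{ is trivial}\quad\Longleftrightarrow\quad
\cf=hh^*\text{ with }h\in\fG^{\pol}. \tag{4.2}
\]

\subsection{Polynomial square roots}

We check the two hypotheses of (A.3) for $\mathcal T$, assuming that
$\cf$ is regular at $x=0$.

First, $\bf G$ is totally isotropic over $\cR$. The group $SU(2)$ is the
group of quaternions of norm one. The pure quaternion
$\iota=p\,{\bf i}+q\,{\bf j}$ over $\cR$ has $\iota^2=1$. Therefore
\[
t\longmapsto t\,\frac{1+\iota}2+t^{-1}\,\frac{1-\iota}2
\]
embeds the multiplicative group $\mathbb G_m$ into $SU(2)$ over $\cR$.
The adjoint group of $G$ is a product of absolutely simple factors. Each
of them receives a homomorphism with finite kernel from $SU(2)$,
associated with any of its roots. So each factor contains $\mathbb G_m$
over $\cR$.

Second, $\mathcal T$ is trivial along the zero section $w=0$. This
section is the locus $z=0$, where $\mathcal T$ is given by the loop
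$\cf(0,\lambda)=\psi^{-1}(\psi^*)^{-1}$. The entire function
$\psi^{-1}=\cf(0,\cdot)\,\psi^*$ grows at most polynomially, because
$\psi^*$ is bounded near $\lambda=\infty$. So $\psi^{-1}$ is a polynomial
in $\lambda$, and the loop is a coboundary.

By (A.3) and (4.2), {\it every polynomial $\cf=\cf^*$ that is regular at
the origin equals $hh^*$ for some $h\in\fG^{\pol}$}. By \S\,4.1 this
applies to every instanton.

\medskip\noindent
{\bf Remark.} Over $\R$ itself, compact groups have nonconstant torsors
on the affine plane~\cite{Par}. The argument works because the real
structure $\lambda\mapsto-1/\bar\lambda$ has no fixed points, which makes
$-1$ a sum of two squares in $\cR$.

\subsection{Polynomial equivalence}

Suppose that $\tilde\cf=g\cf g^*$, where $\cf$ and $\tilde\cf$ are
polynomial and $g\in\fG_+$. We claim that $g$ is polynomial. Restrict the
identity $g=\tilde\cf(g^*)^{-1}\cf^{-1}$ to the line $z=\lambda v$, where
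$v\in\C^2$ is arbitrary. On this line $(g^*)^{-1}$ is bounded as
$\lambda\to\infty$. So $g(\lambda v,\lambda)=O(|\lambda|^N)$ with $N$
independent of $v$. Every homogeneous Taylor component of $g$ of degree
greater than $N$ then vanishes at all points $(v,1)$, and hence
identically. Thus $g\in\fG_+^{\pol}$.

\section{Polynomial symmetry $\Rightarrow$ finite action}

We write $\oint$ for $(2\pi i)^{-1}\oint_{|\lambda|=1}d\lambda$. A prime
denotes $\p/\p\lambda$ at fixed $x$.

\subsection{Toeplitz operators}

Let $\Pi$ be the projection of $L^2(S^1,\C^n)$ onto the span of the
nonnegative powers of $\lambda$. For a smooth matrix loop
$f=\sum f_j\lambda^j$, let $T(f)=\Pi f\Pi$ act on this span. The operator
\[
T(fg)-T(f)T(g)=\Pi f(1-\Pi)g\Pi \tag{5.1}
\]
is of trace class, with trace $\sum_{j>0}j\tr f_jg_{-j}$. It vanishes if
$g$ extends holomorphically inside the circle, or $f$ outside it. For an
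invertible loop $\cf$, the operator $T(\cf^{-1})$ is invertible exactly
when $\cf$ has a factorization $\psi_1^{-1}\psi_2$~\cite{PS}. In that
case
\[
T(\cf^{-1})=T(\psi_2^{-1})\,T(\psi_1). \tag{5.2}
\]

Say that $X$ has {\it symbol} $f$ if $X-T(f)$ is of trace class, and put
$\Tr_0X=\Tr(X-T(f))$. If $X$ and $Y$ have symbols $f$ and $g$, then (5.1)
and the cyclicity of the trace give
\[
\Tr_0(XY-YX)=-\oint\tr(f'g).
\]
Let $Q$ be invertible with symbol $g$, and let $Z$ have symbol $\xi$.
Taking $X=Q$ and $Y=Q^{-1}Z$, we get
\[
\Tr_0(Q^{-1}ZQ)=\Tr_0Z+\oint\tr(g'g^{-1}\xi). \tag{5.3}
\]

Consider families of invertible loops $g$ of three kinds: those that
extend holomorphically and invertibly inside the circle, those that do so
outside, and the {\it elementary} ones $1+sE_{ij}$, where $i\ne j$ and
$s$ is a scalar loop. In each case $T(g)^{-1}=T(g^{-1})$, and
$T(g)^{-1}\delta T(g)=T(g^{-1}\delta g)$ for a variation $\delta$ within
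the family. This follows from (5.1) in the first two cases and from
$E_{ij}^2=0$ in the third. For a product $Q=T(g_1)\cdots T(g_m)$ of such
factors, the Leibniz rule and (5.3) give
\[
\Tr_0(Q^{-1}\delta Q)=\sum_j\oint\tr\bigl(\Gamma_j'\Gamma_j^{-1}\,
g_j^{-1}\delta g_j\bigr),\qquad \Gamma_j=g_{j+1}\cdots g_m . \tag{5.4}
\]

\subsection{The tau-function}

Let $\cf=\cf^*\in\fG$. In $SL(n,\C)$ we can write
\[
\cf^{-1}=e_1\cdots e_m \tag{5.5}
\]
with elementary matrices $e_j$ holomorphic on $\C^2\times\C^*$. If $\cf$
is polynomial, the $e_j$ can be taken polynomial, by Suslin's theorem
that $SL(n,\cS)$ is generated by elementary matrices for
$n\ge3$~\cite[Corollary 7.10]{Sus}. The general case is not needed for
Theorem~2. It follows from the theorem of Ivarsson and
Kutzschebauch~\cite{IK} that a null-homotopic holomorphic map from a
Stein manifold into $SL(n,\C)$ is a product of unipotent triangular ones;
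here every map is null-homotopic, since $SL(n,\C)$ is simply connected.

Substitute $z=u+\lambda v$ with $(u,v)\in\C^4$, and define
\[
W=T(e_1)\cdots T(e_m),\qquad
\tau(u,v)=\det\bigl(T(\cf^{-1})W^{-1}\bigr). \tag{5.6}
\]
The operator $W$ is invertible, and with $\Gamma_j=e_{j+1}\cdots e_m$ we
have
\[
T(\cf^{-1})-W=\sum_jT(e_1)\cdots T(e_{j-1})
\bigl[T(e_j\Gamma_j)-T(e_j)T(\Gamma_j)\bigr]. \tag{5.7}
\]
This is a holomorphic function of $(u,v)$ with values in the trace class.
So $\tau$ is entire, and it vanishes exactly at the jumping points.

Suppose that the $e_j$ are polynomial. By (5.1), the range of (5.7) lies
in the space $V$ of vector polynomials in $\lambda$ of degree at most
$N$, for some $N$ independent of $(u,v)$. Then $\tau$ is the determinant
of the restriction of $T(\cf^{-1})W^{-1}$ to $V$. Both $T(\cf^{-1})$ and
$W^{-1}=T(e_m^{-1})\cdots T(e_1^{-1})$ are band matrices with entries
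polynomial in $(u,v)$. Hence {\it $\tau$ is a polynomial}.

\subsection{The action density}

We work near a real point at which $\cf$ is regular. Let $A$ be the
corresponding solution, with frame $\psi_1=\psi$, and put
$\psi_2=(\psi^*)^{-1}$. Writing $T=T(\cf^{-1})$, we have
$\delta\log\tau=\Tr(T^{-1}\delta T-W^{-1}\delta W)$. The two operators
under the trace have the same symbol. Applying (5.4) to (5.2) and to $W$,
we obtain
\[
d\log\tau=-\theta-\beta, \tag{5.8}
\]
\[
\theta=\oint\tr\bigl(\psi_1'\psi_1^{-1}\,d\psi_2\,\psi_2^{-1}\bigr),\qquad
\beta=\sum_j\oint\tr\bigl(\Gamma_j'\Gamma_j^{-1}\,e_j^{-1}de_j\bigr).
\]

For a 1-form $\omega$ on $\R^4$ put
$\dv\omega=\epsilon^{ab}(\p_{u^a}\omega_{v^b}+\p_{v^b}\omega_{u^a})$, so
that $\dv d=2\Box$ on functions. Directly from this definition,
\[
\omega_{u^a}=\oint g_a,\quad\omega_{v^a}=\oint\lambda g_a
\quad\Longrightarrow\quad
\dv\omega=\oint\epsilon^{ab}\ell_bg_a . \tag{5.9}
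\]

Consider $\beta$ first. On holomorphic functions of $(z,\lambda)$ we have
$\p_{u^a}=\p/\p z^a$ and $\p_{v^a}=\lambda\,\p/\p z^a$, while the prime
acts as $\p/\p\lambda+v^c\,\p/\p z^c$. So $\beta$ has the form (5.9) with
$g_a=P_a+v^cQ_{ca}$, where $P_a$ and $Q_{ca}$ are holomorphic functions
of $(z,\lambda)$. Therefore $\dv\beta=\oint\epsilon^{ab}Q_{ba}$, and
(2.5) gives
\[
\Box\dv\beta=0. \tag{5.10}
\]

Now consider $\theta$. Put
\[
\eta=\psi_1'\psi_1^{-1},\qquad
\phi_a^{(i)}=(D_{u^a}\psi_i)\psi_i^{-1}.
\]
The linear system says that
$(D_{v^a}\psi_i)\psi_i^{-1}=\lambda\phi_a^{(i)}$. Differentiate it in
$\lambda$, and also commute it with $D_{u^a}$ using (2.2). With $L_b$
acting in the adjoint representation, the results are
\[
L_b\eta=\phi_b^{(1)},\qquad L_b\phi_a^{(i)}=f_{ab}. \tag{5.11}
\]
The functions $\eta$ and $\phi_a^{(1)}$ are holomorphic inside the
circle. Outside it,
$\phi_a^{(2)}=\lambda^{-1}\varphi_a+O(\lambda^{-2})$. Letting
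$\lambda\to\infty$ in (5.11), and then using $F_{u^1u^2}=0$, we find
\[
D_{u^c}\varphi_a=-f_{ac},\qquad \epsilon^{cd}D_{u^c}f_{bd}=0. \tag{5.12}
\]

Since $\oint\eta=0$, we may replace $d\psi_2$ by $D\psi_2$ in $\theta$.
So $\theta$ has the form (5.9) with $g_a=\tr(\eta\,\phi_a^{(2)})$. By
(5.11) and the symmetry of $f_{ab}$,
\[
\dv\theta=\oint\epsilon^{ab}\tr\bigl(\phi_a^{(2)}\phi_b^{(1)}\bigr).
\]
Apply $\Box$ in the form (2.5) under the integral. By (5.11),
\[
\oint\ell_d\tr\bigl(\phi_a^{(2)}\phi_b^{(1)}\bigr)
=\oint\tr\bigl(f_{ad}\phi_b^{(1)}+\phi_a^{(2)}f_{bd}\bigr)
=\tr(\varphi_af_{bd}).
\]
Hence, by (5.12),
\[
\Box\dv\theta=\epsilon^{ab}\epsilon^{cd}\p_{u^c}\tr(\varphi_af_{bd})
=-\epsilon^{ab}\epsilon^{cd}\tr f_{ac}f_{bd}. \tag{5.13}
\]
Finally, $\Delta^2\log\tau=8\,\Box\dv d\log\tau$. Combining (5.8),
(5.10), (5.13) and (2.3), we conclude that {\it at every regular point}
\[
\tr F_{\mu\nu}F_{\mu\nu}=\Delta^2\log\tau . \tag{5.14}
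\]

\subsection{The total action}

Let $\cf$ be polynomial and regular on all of $\R^4$. Then $\tau$ is a
polynomial in $x$ without real zeros. Let $d$ be its degree and
$\tau_\infty$ its leading homogeneous part. The left side of (5.14) is
real, so $\log\tau$ may be replaced there by $\log|\tau|$.

Choose a smooth, radial, nonincreasing function $\chi$ with compact
support, equal to $1$ near the origin. Put $\tau_R(x)=R^{-d}\tau(Rx)$.
Integrating by parts, rescaling, and using $\int\Delta^2\chi=0$, we get
\[
-\int\chi(x/R)\,\tr F_{\mu\nu}F_{\mu\nu}\,d^4x
=-\int\log|\tau_R|\;\Delta^2\chi\,d^4x . \tag{5.15}
\]
As $R\to\infty$, the left side tends to $16\pi^2k(A)\in[0,\infty]$ by
monotone convergence.

On the right side, $\log|\tau_R|\to\log|\tau_\infty|$ in $L^1_{\rm loc}$.
To see this, rotate the axes so that $(x^1)^d$ has a coefficient $c\ne0$
in $\tau_\infty$. Then $\tau_R=c\prod_j(x^1-\rho_j)$, and the roots
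$\rho_j$ are bounded when $R\ge1$ and $(x^2,x^3,x^4)$ stays in a compact
set. So $\log|\tau_R|$ is bounded in $L^2_{\rm loc}$. It also converges
almost everywhere, and these two facts give convergence in
$L^1_{\rm loc}$.

Now write $\log|\tau_\infty(x)|=d\log|x|+\log|\tau_\infty(x/|x|)|$. The
second term contributes nothing, because $\Delta^2\chi$ is radial and has
integral zero. For the first term, $\Delta^2\log|x|=-8\pi^2\delta_0$. The
right side of (5.15) therefore tends to $8\pi^2d$. Thus the action is
finite, and $k(A)=d/2$.

\subsection{Moduli space of instantons}

We collect the results of \S\S\,4,\,5.

\medskip\noindent
{\bf Theorem 2.} {\it For a smooth solution $A$ on $\R^4$ the following
are equivalent:

{\rm(a)} $A$ has finite action;

{\rm(b)} $A$ has a polynomial patching matrix;

{\rm(c)} $A$ has a patching matrix $hh^*$ with $h\in\fG^{\pol}$.

\noindent The map $h\mapsto hh^*$ induces a bijection}
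\[
\fG_+^{\pol}\backslash\fG^{\pol,\reg}/\fK^{\pol}\ \simeq\ \cm_{\rm inst}
\tag{5.16}
\]
{\it onto the set of gauge equivalence classes of instantons of all
charges. An element $h\in\fG^{\pol}$ lies in $\fG^{\pol,\reg}$ exactly
when the polynomial $\tau$ of $hh^*$ has no real zeros and $J(0)$ is
positive definite. In that case $k(A)=\frac12\deg\tau$.}

\medskip

Indeed, (a)$\Rightarrow$(b) is \S\,4.1 and (b)$\Rightarrow$(c) is
\S\,4.3. The implication (c)$\Rightarrow$(a) and the formula for $k$ are
\S\,5.4. So (5.16) is well defined and surjective, and it is injective by
(2.8) and \S\,4.4. Finally, if $\tau$ has no real zeros, then $J$ is
continuous, Hermitian and invertible on $\R^4$. It is then positive
definite everywhere as soon as it is so at the origin.

\medskip\noindent
{\bf Remarks}

\smallskip
{\bf 1.} Let $G$ be simple and simply connected of rank at least $2$.
Then $\fG^{\pol}$ is generated by root elements~\cite{Sus,St2}. So every
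instanton is reached from the vacuum by finitely many transformations
$\exp\bigl(c\,(z^1)^j(z^2)^l\lambda^mE_\gamma\bigr)$, where $c\in\C$,
$j,l\ge0$, $m\in\mathbb Z$ and $E_\gamma$ is a root vector. The
intermediate patching matrices need not be regular everywhere.

\smallskip
{\bf 2.} As an illustration take $G=SU(2)$ and the column
$\zeta=(z^1,z^2)^T$. By (2.6), $\zeta^*\zeta=0$. For real $t$, the
polynomial matrix $h=1+\frac t2\zeta\zeta^*$ gives
$hh^*=1+t\zeta\zeta^*$. Let $M$ be the matrix with columns $u$ and $v$,
and put $s=t|x|^2$ and $c=s/(1+s)$. For $x\ne0$,
\[
M^{-1}hh^*M=
\begin{pmatrix}1&0\\c\lambda&1\end{pmatrix}
\begin{pmatrix}1+s&0\\0&(1+s)^{-1}\end{pmatrix}
\begin{pmatrix}1&-c/\lambda\\0&1\end{pmatrix}.
\]
Since $M/|x|$ is unitary, $hh^*$ is regular exactly where $1+t|x|^2>0$.
For $t>0$ this is the basic instanton of size $t^{-1/2}$. For $t<0$ a
sphere of jumping points appears.

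\section{Solutions on other domains}

We return to arbitrary $\alpha$. In~\cite[\S\,5.1]{Pop} the sets $\U_1$
and $\U_2$ are taken to be Stein, so that every solution on a ball would
have a frame. We shall see that this fails, and determine by how much.

\subsection{Restriction to a smaller ball}

Let $A$ be a solution on $B_R$, and let $r\sqrt{1+\alpha^2}\le R$. By
(2.4), the convex domain $\{|z|<R,\ |\lambda|<\alpha\}\subset\C^3$ lies
in the twistor space of $B_R$ and contains $B_r\times\Omega_1$. Grauert's
theorem gives a frame over this domain. By \S\,3.1, the restriction of
$A$ to $B_r$ has a patching matrix $hh^*$.

\subsection{Solutions without a frame}

Let $U\supset B_r$, and let $x_0\notin U$ satisfy
$|x_0|<r\sqrt{1+\alpha^2}$. Tildes denote coordinates centred at $x_0$.
Put $\rho=|x-x_0|^2$ and $\phi=\kappa/\rho$, where $\kappa\ne0$ is real,
and choose a nonzero $H\in i\fg$. Since $\phi$ is harmonic,
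\[
A=\tfrac12\bigl(\p_{u^a}\phi\,du^a-\p_{v^a}\phi\,dv^a\bigr)H \tag{6.1}
\]
is a solution on $U$. We show that it has no frame. The obstruction is a
form of Serre's example of a line bundle that does not extend across a
set of codimension two~\cite{Ser}.

Suppose that a frame exists. After multiplying it on the left by
$e^{-\phi H/2}$, we get an invertible matrix $\psi$ on $\U_1$,
holomorphic in $\lambda$, with
$\ell_a\psi=\lambda(\p_{u^a}\phi)H\psi$. For $j=1,2$ define, without
summation,
\[
\gamma_j=-\frac{\kappa\lambda\,\tilde v^j}{\rho\,\tilde z^j}
\quad\text{on }\{\tilde z^j\ne0\}.
\]
From $\ell_1\rho=-\tilde z^2$ and $\ell_2\rho=\tilde z^1$ one finds
\[
\ell_a\gamma_j=\lambda\,\p_{u^a}\phi,\qquad
\gamma_1-\gamma_2=\frac{\kappa\lambda}{\tilde z^1\tilde z^2}. \tag{6.2}
\]
So $\Psi_j=e^{-\gamma_jH}\psi$ is holomorphic where $\tilde z^j\ne0$.

Let $Y$ be the vector field $\p/\p\lambda$ of the holomorphic coordinate
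system $(\tilde z^1,\tilde z^2,\lambda)$. The function
\[
b_j=\tilde z^j\tr\bigl(H\,(Y\Psi_j)\Psi_j^{-1}\bigr)
=-Y(\tilde z^j\gamma_j)\tr H^2
+\tilde z^j\tr\bigl(H\,(Y\psi)\psi^{-1}\bigr)
\]
is holomorphic where $\tilde z^j\ne0$, by the first expression. It is
smooth on all of $\U_1$, by the second. So it is holomorphic on $\U_1$,
and (6.2) gives
\[
\tilde z^1b_2-\tilde z^2b_1=\kappa\tr H^2\ne0. \tag{6.3}
\]

Choose $\alpha'<\alpha$ with $|x_0|<r\sqrt{1+\alpha'^2}$. In the original
coordinates $(z,\lambda)$, consider
\[
\frac1{2\pi i}\oint_{|\mu|=\alpha'}\frac{b_j(z,\mu)}{\mu-\lambda}\,d\mu .
\]
By (2.4), this is holomorphic on the domain
$\{|z|<r\sqrt{1+\alpha'^2},\ |\lambda|<\alpha'\}$, and it equals $b_j$
for $|z|<r$. Identity (6.3) continues to the whole domain. But the domain
contains the point $z=u(x_0)$, $\lambda=0$, at which
$\tilde z^1=\tilde z^2=0$. This contradicts (6.3).

If $U$ is any nonempty open set other than $\R^4$, put the origin in $U$
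and let $x_0$ be a nearest point of the complement. The argument then
applies with $r=|x_0|$. Together with \S\,6.1, this proves the following.

\medskip\noindent
{\bf Theorem 3.} {\it Let $1<\alpha\le\infty$ and $0<r<\infty$.

{\rm(a)} If $R\ge r\sqrt{1+\alpha^2}$, every solution on $B_R$ restricts
on $B_r$ to a solution in the orbit of the vacuum.

{\rm(b)} If $r\le R<r\sqrt{1+\alpha^2}$, there are solutions on $B_R$
whose restrictions to $B_r$ have no patching matrix.

{\rm(c)} On every nonempty open set $U\ne\R^4$ there are solutions with
no patching matrix.

\noindent The solutions in {\rm(b)} and {\rm(c)} can be taken arbitrarily
close to the vacuum in the topology of smooth convergence on compact
sets.}

\medskip

For (b) one takes $|x_0|=R$, and for the last assertion one lets
$\kappa\to0$. As $\alpha\to1$, the optimal ratio of the radii tends to
$\sqrt2$.

\section{Discussion}

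\subsection{Orbits and smoothness}

The group $\fG$ acts on patching matrices. It does not act on the set of
smooth solutions, as Remark~2 of \S\,5.5 shows. This is why (3.2) and
(5.16) involve the regular subsets. For the same reason there is no
conflict with the small orbits of~\cite{G1}, which belong to
transformations required to preserve an instanton moduli space.

\subsection{Open questions}

The argument of \S\,4.3 gives no bound on the degree of $h$ in terms of
the charge. An explicit formula for $h$ in terms of ADHM data would be of
interest. We do not know whether the conclusion of Remark~1 of \S\,5.5
holds for $SU(2)$. Curved self-dual manifolds have not been treated here.

\section{Conclusion}

The local double coset description of~\cite{Pop} has a global form on
$\R^4$, valid for all smooth solutions, and it has such a form on no
other domain. Within it, finite action is equivalent to an algebraic
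condition: the solution is obtained from the vacuum by a polynomial
symmetry. No boundary condition at infinity has to be imposed, and the
instanton number is read off from the degree of the tau-function.

\section*{Appendix. Torsors over affine spaces}
\addcontentsline{toc}{section}{Appendix. Torsors over affine spaces}

A torsor means an algebraic principal bundle, locally trivial in the
\'etale topology. It is {\it generically trivial} if it is trivial over
the function field of the base. We need only semisimple groups whose
adjoint group is a product of absolutely simple factors. Such a group is
{\it totally isotropic} over a ring if each factor contains $\mathbb G_m$
over that ring. Over $\C$ this always holds. We use two known theorems.

\medskip\noindent
{\bf(A.1)} (Raghunathan and Ramanathan~\cite{RR}.) {\it If $\bf G$ is a
connected reductive group over a field $K$ of characteristic zero, every
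$\bf G$-torsor over $\mathbb A^1_K$ is pulled back from $K$.}

\medskip\noindent
{\bf(A.2)} (Stavrova~\cite{St}; \v{C}esnavi\v{c}ius~\cite[Theorem
1.5]{Ces}.) {\it If $\cR$ is a regular ring containing a field and $\bf
G$ is a totally isotropic reductive group over $\cR$, every generically
trivial $\bf G$-torsor over $\mathbb A^d_\cR$ is pulled back from $\cR$.}

\medskip
Now let $\cR$ be a regular domain containing $\mathbb Q$, with fraction
field $K$. Let $\mathcal T$ be a $\bf G$-torsor over $\mathbb A^d_\cR$
that is trivial along the zero section. By (A.1), its restriction to the
affine line over $K(w_1,\dots,w_{d-1})$ is pulled back from its fibre at
$w_d=0$. That fibre is the generic fibre of the restriction of $\mathcal
T$ to $\mathbb A^{d-1}_\cR$. By induction on $d$, the torsor $\mathcal T$
is generically trivial. If $\bf G$ is totally isotropic, (A.2) shows that
$\mathcal T$ is pulled back from its restriction to the zero section. We
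obtain the statement used in \S\,4.

\medskip\noindent
{\bf(A.3)} {\it Let $\cR$ be a regular domain containing $\mathbb Q$, and
let $\bf G$ be a totally isotropic semisimple group over $\cR$. A $\bf
G$-torsor over $\mathbb A^d_\cR$ that is trivial along the zero section
is trivial.}

\medskip
For $\cR=\C$ this is a theorem of Raghunathan~\cite{Rag}.

\end{document}
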